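\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Critical FPP on random graphs: a short proof]
{A short proof of the limit theorem for critical first passage percolation on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2024, Bhamidi, Durrett and Huang studied first passage percolation on the configuration model when the probability of a zero weight equals the percolation threshold. They showed that the passage time between two typical vertices is tight exactly when the positive weights are min-summable, and that it then converges in law to a sum of two explosion times. We give a short, self-contained proof. Sufficiency comes from iterating one random walk estimate, which turns $m$ half-edges into $m^{3/2}$ half-edges at a small cost in time. Necessity comes from a quadratic inequality for the law of the explosion time. No result on critical random graphs or on explosion of branching processes is assumed.
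\end{abstract}

\maketitle

\section{Introduction}

In first passage percolation (FPP), the edges of a graph receive independent nonnegative weights with distribution function $F$, and the passage time between two vertices is the least total weight of a path joining them. The model is called critical when $F(0)$ equals the bond percolation threshold $p_c$. Whether passage times then stay bounded depends on how $F$ behaves just to the right of $0$.

On $\mathbb Z^2$, Zhang \cite{Zhang} found that both outcomes occur. Damron, Lam and Wang \cite{DLW} located the dividing line: the passage time from the origin to infinity is finite exactly when $\sum_{k\ge2} F^{-1}(p_c+2^{-k})<\infty$. Bhamidi, Durrett and Huang \cite{BDH} obtained the corresponding criterion for the configuration model, together with the limit law. This note proves their theorem by an elementary argument.

\subsection{Random graph setting}

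Let $d_1,\dots,d_n$ be independent copies of an integer random variable $D$, with $d_n$ increased by one if the sum is odd. Give vertex $v$ a set of $d_v$ half-edges, or \emph{stubs}, and pair all stubs uniformly at random. Each resulting edge $e$ gets an independent weight $t_e\in[0,\infty)$ with distribution function $F$. We write $T_n=T_n(1,2)$ for the passage time between vertices $1$ and $2$, with $T_n=\infty$ if they are not connected. The forward degree $B$ and its mean are given by
\[
\pr(B=k)=\frac{(k+1)\,\pr(D=k+1)}{\E D},\qquad \nu=\E B=\frac{\E[D(D-1)]}{\E D}.
\]

\begin{ass}\label{ass}\
\begin{enumerate}[\upshape({A}1)]
\item $\pr(D\ge2)=1$ and $\pr(D=2)<1$.
\item $\E[D^3]<\infty$.
\item $F(0)=p_c:=1/\nu$.
\end{enumerate}
\end{ass}

Thus $B\ge1$, $\pr(B\ge2)>0$ and $1<\nu<\infty$. These are the hypotheses of \cite{BDH}, except that (A2) replaces their stronger condition $\E[D^{3+\eta}]<\infty$ for some $\eta>0$.

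\subsection{Setting the stage}

For continuous weights and degrees of finite variance, $T_n$ is of order $\log n$ under mild conditions \cite{BHH}. For power-law degrees of infinite variance, the branching process describing a neighborhood may explode, and in that case $T_n$ converges in law to a sum of two explosion times \cite{Baroni}. The theorem of \cite{BDH} shows that a critical atom at zero can have the same effect as heavy-tailed degrees.

\section{Results}

Let $\zeta$ have the law of $t_e$ given $t_e>0$, so that $F=p_c+(1-p_c)F_\zeta$ on $[0,\infty)$. For $0<y<1$ put $F_\zeta^{-1}(y)=\inf\{t:F_\zeta(t)\ge y\}$, and for $u>0$ put $g(u)=F_\zeta^{-1}(e^{-u})$. The law $F_\zeta$ is \textbf{min-summable} if
\[
\int_1^\infty g(u)\,\frac{du}{u}<\infty .
\]
Since $g$ is finite and nonincreasing, the lower limit of integration does not matter.

Let $\cT$ be the Galton--Watson tree in which the root has offspring law $D$ and all other vertices have offspring law $B$, with independent edge weights of law $F$. Write $\tau(x)$ for the weight of the path from the root to $x$, and set
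\[
V=\lim_{r\to\infty}\ \min\{\tau(x): x\text{ is in generation }r\}\in[0,\infty].
\]
The limit is increasing. As each generation is finite, $V\le t$ exactly when infinitely many vertices have $\tau(x)\le t$. So $V$ is the explosion time of the associated age-dependent branching process.

\begin{thm}[{Bhamidi, Durrett and Huang \cite[Theorem 2.1 and Remark 2.2]{BDH}}]\label{thm:main}
Suppose Assumption \ref{ass} holds, and let $V_1,V_2$ be independent copies of $V$.
\begin{enumerate}[\upshape(a)]
\item If $F_\zeta$ is min-summable, then $V<\infty$ a.s.\ and $T_n$ converges in distribution to $\Xi=V_1+V_2$.
\item Otherwise $V=\infty$ a.s.\ and $T_n\to\infty$ in probability.
\end{enumerate}
In particular, $(T_n)$ is tight if and only if $F_\zeta$ is min-summable.
\end{thm}

\section{Discussion and related work}

\subsection{Proof techniques and overview}

Suppose that $m$ unpaired stubs have been reached, and follow zero-weight edges from them. The number of stubs waiting to be examined moves like a random walk with almost no drift, so it is very likely to stay positive for $m^{7/4}$ steps. A fixed fraction of these steps meet an edge of positive weight, and more than $m^{3/2}$ of those edges have weight at most $F_\zeta^{-1}(m^{-1/8})$. At this price we have traded $m$ stubs for $m^{3/2}$. Min-summability says that the total price of repeating the trade is small when the initial $m$ is large. Once both sources hold many more than $\sqrt n$ stubs, a zero-weight edge joins them.

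The proof in \cite{BDH}, which is the only earlier one we know, has four main ingredients:
\begin{enumerate}[(i)]
\item tail estimates for zero-weight clusters, from Kemperman's formula and the local limit theorem;
\item the explosion criterion for heavy-tailed branching processes \cite{ADGO,Kom};
\item a coupling with such processes for a power of $n$ steps, controlled by stable limit theorems;
\item the critical window theorem of \cite{Dhara}, which supplies a zero-weight cluster of size of order $n^{2/3}$ through which the path is routed.
\end{enumerate}
The iteration above lets us drop all four. It runs in the graph itself, so the graph is compared with a tree only for a fixed number of generations. It also shows that the tree explodes, so no separate proof of that is needed. The tools we quote are the laws of large numbers, Doob's $L^2$ inequality and L\'evy's $0$--$1$ law, all found in \cite{PTE}.

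\subsection{Sources of the ideas}

The criterion for $V<\infty$ on the tree is not new. It is due to Bramson \cite{Bramson} when $\E[B^{2+\delta}]<\infty$; see also Dekking and Host \cite{DH} and the account in \cite{ADGO}. Studying explosion through the functional equation for the law of $V$, as in Lemma \ref{lem:nec}, is classical; see Grey \cite{Grey}. Doubly exponential scales with summable weight thresholds appear in \cite{ADGO,Kom} for heavy-tailed trees and in \cite{AK} for scale-free graphs. Exploring critical clusters by a random walk for about $n^{2/3}$ steps is the method of Aldous \cite{Aldous} and of Nachmias and Peres \cite{NP}. Drawing stubs with replacement to get independent forward degrees is a standard device, used for example in \cite{BHH}. Our lower bound is the usual one from disjoint neighborhoods, and our last step is a birthday estimate like the one that ends the proof in \cite{BDH}. The contribution here is to combine these ideas in Proposition \ref{prop:connect}, and to deduce the theorem from it.

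\section{Proofs: Preliminary constructions and estimates}

\subsection{Overview}

Section \ref{sec:tree} proves two facts about the tree, and Section \ref{sec:explore} sets up the exploration of the graph. We use two elementary properties of $F_\zeta^{-1}$. First,
\begin{equation}\label{eq:quantile}
\pr\big(\zeta<F_\zeta^{-1}(y)\big)\le y\le\pr\big(\zeta\le F_\zeta^{-1}(y)\big).
\end{equation}
Second, as $g$ is nonincreasing, for $a>0$ and $\lambda>1$ we have
\begin{equation}\label{eq:sum}
\int_a^\infty g(u)\,\frac{du}{u}\ \le\ \log\lambda\,\sum_{k\ge0}g(a\lambda^k)\ \le\ \int_{a/\lambda}^\infty g(u)\,\frac{du}{u}.
\end{equation}

\subsection{The comparison branching process}\label{sec:tree}

Define $V'$ like $V$, but for the tree in which the root also has offspring law $B$, and let $\varphi(t)=\pr(V'\le t)$. For each $r\ge1$,
\begin{equation}\label{eq:rec}
V=\min\{\tau(x)+V'_x : x\text{ is in generation }r\},
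\end{equation}
where, given the first $r$ generations, the $V'_x$ are independent copies of $V'$. The same identity holds for $V'$ in its own tree.

\begin{lem}\label{lem:nec}
If $F_\zeta$ is not min-summable, then $V=\infty$ a.s.
\end{lem}

\begin{proof}
Fix $t$ and let $\psi=\pr(t_e+V'\le t)$, with $t_e$ independent of $V'$. For $b\ge2$ we have $1-(1-\psi)^b=\psi\sum_{j<b}(1-\psi)^j\le b\psi-\psi^2$. So \eqref{eq:rec} for $V'$, with $r=1$, gives
\[
\varphi(t)=\E\big[1-(1-\psi)^B\big]\le\nu\psi-\pr(B\ge2)\,\psi^2 .
\]
For any $s>0$, splitting according to whether $t_e=0$, $0<t_e<s$ or $t_e\ge s$ gives
\[
p_c\varphi(t)\le\psi\le p_c\varphi(t)+(1-p_c)\big[\pr(\zeta<s)\varphi(t)+\varphi(t-s)\big].
\]
Insert the upper bound in $\nu\psi$ and the lower bound in $\psi^2$. Because $\nu p_c=1$, the term $\varphi(t)$ cancels, leaving
\[
2\kappa\,\varphi(t)^2\le\pr(\zeta<s)\,\varphi(t)+\varphi(t-s),\qquad \kappa:=\frac{p_c^2\,\pr(B\ge2)}{2(\nu-1)}>0 .
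\]
Suppose that $\kappa\varphi(t)\ge e^{-a}$ for some $a>0$, and take $s=g(a)$. By \eqref{eq:quantile}, $\pr(\zeta<s)\le\kappa\varphi(t)$, and hence $\varphi(t-s)\ge\kappa\varphi(t)^2$. We have shown that
\[
\kappa\varphi(t)\ge e^{-a}\quad\Longrightarrow\quad\kappa\varphi\big(t-g(a)\big)\ge e^{-2a}.
\]
If $\varphi(t)>0$ for some $t$, choose such an $a$ and iterate to get $\varphi\big(t-\sum_{j<k}g(a2^j)\big)>0$ for every $k$. Since $\varphi$ vanishes on $(-\infty,0)$, this forces $\sum_{j\ge0} g(a2^j)\le t$. Then $F_\zeta$ is min-summable by \eqref{eq:sum}, a contradiction. So $V'=\infty$ a.s., and \eqref{eq:rec} gives $V=\infty$ a.s.
\end{proof}

Let $V(r,m)$ be the $m$th smallest value of $\tau$ in generation $r$, counted with multiplicity. Set $V(r,m)=\infty$ if that generation has fewer than $m$ vertices.

\begin{lem}\label{lem:many}
For fixed $m$, as $r\to\infty$, we have $\pr(V(r,m)=\infty)\to0$ and $V(r,m)\to V$ a.s.
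\end{lem}

\begin{proof}
The generation sizes never decrease, and each exceeds the previous one with conditional probability at least $\pr(B\ge2)$. So they tend to infinity, which gives the first claim.

Fix $t\ge0$, and choose $a>0$ with $\pr(t_e>a)>0$. With positive probability every edge in the first $\lfloor t/a\rfloor+1$ generations weighs more than $a$, so $\varphi(t)<1$. Let $Z_r$ count the vertices of generation $r$ with $\tau\le t$. By \eqref{eq:rec},
\[
\pr(V\le t\mid\text{first $r$ generations})\le1-(1-\varphi(t))^{Z_r}.
\]
By L\'evy's $0$--$1$ law, the left side tends to $1$ a.s.\ on $\{V\le t\}$. On that event we therefore have $Z_r\to\infty$, and so $V(r,m)\le t$ for all large $r$. Using all rational $t$ gives $\limsup_rV(r,m)\le V$. Finally, $V(r,m)\ge V(r,1)\uparrow V$.
\end{proof}

\subsection{Exploring the configuration model}\label{sec:explore}

Let $L=\sum_vd_v\ge 2n$ and $\nu_n=\sum_vd_v(d_v-1)/L$. With probability tending to one,
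\begin{equation}\label{eq:deg}
\sum_vd_v^3\le(\E[D^3]+1)\,n\qquad\text{and}\qquad|\nu_n-\nu|\le n^{-1/3}.
\end{equation}
The first bound is the law of large numbers. For the second, apply the Marcinkiewicz--Zygmund law \cite[Section 2.5]{PTE} to $D$ and to $D(D-1)$. That law states that $\sum_{i\le n}(X_i-\E X_i)=o(n^{2/3})$ a.s.\ for i.i.d.\ variables with $\E|X_i|^{3/2}<\infty$. The parity correction changes each sum by a tight amount.

A stub is \emph{free} if it has not been paired yet.

\begin{construction}\label{con}
Fix the degrees, a set $W$ of vertices, and a partial pairing that uses only stubs at $W$. Let $(U_i,\omega_i)_{i\ge1}$ be i.i.d., with $U_i$ uniform among \emph{all} $L$ stubs and $\omega_i\sim F$ independent of $U_i$. Let $v_i$ be the vertex carrying $U_i$, and let $B_i=d_{v_i}-1$.

At step $i$ we use the past to choose a free stub $h$ at a vertex of $W\cup\{v_1,\dots,v_{i-1}\}$. If $U_i$ is free and $U_i\ne h$, we join $h$ to $U_i$ by an edge of weight $\omega_i$. Otherwise no edge is made.
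\end{construction}

Given the past, and given that an edge is made, $U_i$ is uniform among the free stubs other than $h$, and $\omega_i$ has law $F$. Each step is therefore either idle or a step of the usual sequential pairing. If we stop and pair the remaining stubs uniformly, with new independent weights, the weighted graph has the correct law.

Call step $i$ a \emph{repeat} if $v_i\in W\cup\{v_1,\dots,v_{i-1}\}$, and \emph{fresh} otherwise. A fresh step always makes an edge, and it leaves the other $B_i\ge1$ stubs at $v_i$ free.

Now fix $r\ge1$ and run the construction from $W=\{1,2\}$ and the empty pairing. Explore $r$ generations around vertex $1$ and then around vertex $2$, in breadth-first order, and give up at the first repeat. If there is no repeat, we obtain two disjoint weighted trees of height $r$. Their free stubs all lie in generation $r$, where every vertex has at least one. Let $\cH_n$ be this pair of trees, with the degrees of their vertices recorded.

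\begin{lem}\label{lem:local}
With probability tending to one there is no repeat. Moreover, $\cH_n$ converges in total variation to the first $r$ generations of two independent copies of $\cT$, with degrees recorded.
\end{lem}

\begin{proof}
Fix $k$. Under \eqref{eq:deg}, a repeat among the first $k$ draws has probability at most $k(k+2)\max_vd_v/L=O(n^{-2/3})$. Given the degrees, the $B_i$ are i.i.d., and their law converges to that of $B$ by the law of large numbers. So the integer vector $(d_1,d_2,B_1,\dots,B_k)$ converges in total variation to a vector of independent copies of $D,D,B,\dots,B$. The weights $\omega_i$ are independent of this vector. In the absence of repeats, the exploration turns these variables into trees by the same rule that generates two copies of $\cT$ breadth first. That rule completes $r$ generations of both copies within $k$ steps with probability tending to one as $k\to\infty$.
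\end{proof}

Let $\Xi(r,m)=V_1(r,m)+V_2(r,m)$ be the sum of two independent copies of $V(r,m)$, and let $\Xi_n(r,m)$ be the same quantity computed from $\cH_n$. By Lemma \ref{lem:local}, $\Xi_n(r,m)\to\Xi(r,m)$ in total variation.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Lower bound on passage time}

If there is no repeat, a path from $1$ to $2$ begins by crossing the first tree of $\cH_n$ and ends by crossing the second. So $T_n\ge\Xi_n(r,1)$. Letting $n\to\infty$ and then $r\to\infty$, we get for every real $t$
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\pr(T_n>t)\ge\pr(\Xi>t).
\end{equation}
Together with Lemma \ref{lem:nec}, this proves part (b).

\subsection{Upper bound on passage time}

\begin{prop}\label{prop:connect}
Suppose $F_\zeta$ is min-summable, and let $\ep>0$. There is an integer $m$ such that the following holds for all large $n$. Fix degrees satisfying \eqref{eq:deg}, a vertex set $W$ of total degree at most $n^{1/3}$, a partial pairing of stubs at $W$, and disjoint sets $A_1,A_2$ of $m$ free stubs each at $W$. Complete the pairing uniformly, with independent weights of law $F$. Then, with probability at least $1-\ep$, a path of weight at most $\ep$ joins the vertex of some stub in $A_1$ to the vertex of some stub in $A_2$.
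\end{prop}

\begin{proof}
Below, $C$ and $c$ denote positive constants that depend only on the law of $D$. Let $m$ be large and $n^{4/7}>m$. Working down from $m_K$, choose $K\ge1$ and real numbers $m_0<\dots<m_K$ with
\[
m_K=n^{4/7},\qquad m_{k+1}=m_k^{3/2},\qquad m^{2/3}<m_0\le m .
\]
For $0\le k<K$ put
\[
N_k=\lceil m_k^{7/4}\rceil,\qquad w_k=F_\zeta^{-1}\big(m_k^{-1/8}\big).
\]
The $m_k$ at least double each time, and $m_{K-1}^{7/4}=n^{2/3}$, so $\sum_kN_k\le Cn^{2/3}$. Also $w_k=g(a(3/2)^k)$ with $a=\frac18\log m_0\ge\frac1{12}\log m$. By \eqref{eq:sum} and min-summability, we can take $m$ so large that $\sum_kw_k\le\ep/2$ for every $n$.

We use Construction \ref{con} and divide its first steps into consecutive stages $k=0,\dots,K-1$. Stage $k$ consists of two blocks $I_{1,k}$ and $I_{2,k}$, each of $N_k$ consecutive steps.

\medskip
\noindent\textbf{Step 1: An estimate for the i.i.d.\ draws.}
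For a block $I$ of stage $k$, define
\begin{align*}
S(I)&=\max_{l\in I}\Big|\sum_{i\in I,\ i\le l}\big(B_i\ind\{\omega_i=0\}-1\big)\Big|,\\
Y(I)&=\#\{i\in I:0<\omega_i\le w_k\},\\
R_k&=\sum_{i\text{ in stage }k}(B_i+1)\,\ind\{i\text{ is a repeat}\}.
\end{align*}
These depend only on $W$ and the sequence $(U_i,\omega_i)$, and not on how the stubs $h$ are chosen. Call $I$ \emph{good} if
\[
S(I)+R_k<m_k\qquad\text{and}\qquad Y(I)\ge2m_{k+1}.
\]

The summands in $S(I)$ are i.i.d. By \eqref{eq:deg}, their mean $p_c(\nu_n-\nu)$ is at most $n^{-1/3}$ in absolute value, and their variance is at most $\E[B_i^2]\le\sum_vd_v^3/L\le C$. Doob's $L^2$ inequality gives
\[
\E S(I)\le C\sqrt{N_k}+N_kn^{-1/3}.
\]
Next, $\pr(v_i=v)=d_v/L$, and every step considered has $i\le Cn^{2/3}$. So
\[
\E\big[(B_i+1)\ind\{i\text{ is a repeat}\}\big]\le\sum_{v\in W}\frac{d_v^2}{L}+(i-1)\sum_v\frac{d_v^3}{L^2}\le Cn^{-1/3},
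\]
and hence $\E R_k\le CN_kn^{-1/3}$. Since $N_k\le Cn^{2/3}$, it follows that $\E[S(I)+R_k]\le C\sqrt{N_k}\le Cm_k^{7/8}$. By Markov's inequality, the first condition fails with probability at most $Cm_k^{-1/8}$.

The variable $Y(I)$ is binomial. By \eqref{eq:quantile}, its mean is at least $(1-p_c)m_k^{13/8}$, which exceeds $4m_{k+1}$ when $m$ is large. By Chebyshev's inequality, the second condition fails with probability at most $4/\E Y(I)\le 1/m_{k+1}$. Summing over blocks,
\begin{equation}\label{eq:good}
\pr(\text{some block is not good})\le C\sum_km_k^{-1/8}\le Cm^{-1/12}.
\end{equation}

\medskip
\noindent\textbf{Step 2: Growing both sets to size $n^{4/7}$.}
We maintain pools $A_{j,k}$ of stubs, for $j=1,2$ and $0\le k\le K$. At the start $A_{j,0}=A_j$, and the other pools are empty. At a step $i\in I_{j,k}$, we remove a stub from $A_{j,k}$ and use it as $h$, giving up if that pool is empty. We then update the pools as follows.
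\begin{itemize}
\item If the step is fresh and $\omega_i=0$, add the other $B_i$ stubs at $v_i$ to $A_{j,k}$.
\item If the step is fresh and $0<\omega_i\le w_k$, add them to $A_{j,k+1}$.
\item If the step is fresh and $\omega_i>w_k$, add nothing.
\item If the step is a repeat, add nothing, and remove $U_i$ from any pool containing it.
\end{itemize}
The pools remain disjoint sets of free stubs. By induction, the vertex of each stub in $A_{j,k}$ is joined to a vertex of $A_j$ by a path of weight at most $w_0+\dots+w_{k-1}\le\ep/2$.

Suppose that all blocks are good, and that $A_{1,k}$ and $A_{2,k}$ each have at least $m_k$ stubs when stage $k$ begins. This holds for $k=0$. Compared with a fresh step having the same $B_i$ and $\omega_i$, a repeat costs any one pool at most $B_i+1$ stubs: the $B_i$ that are not added, and $U_i$. So throughout stage $k$,
\[
|A_{j,k}|\ge m_k-S(I_{j,k})-R_k>0,
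\]
and we never give up. Since every $B_i\ge1$, at the end of the stage
\[
|A_{j,k+1}|\ge Y(I_{j,k})-R_k\ge2m_{k+1}-m_k\ge m_{k+1}.
\]
By induction, $A_{1,K}$ and $A_{2,K}$ each end with at least $n^{4/7}$ free stubs.

\medskip
\noindent\textbf{Step 3: Joining the two sets.}
If all blocks are good, perform $\lfloor n^{4/7}/4\rfloor$ more steps, each time taking $h$ to be a stub of $A_{1,K}$ that is still free. A step pairs at most two stubs, so both sets keep at least $n^{4/7}/2$ free stubs. Given the past, each step therefore joins $A_{1,K}$ to $A_{2,K}$ by a zero-weight edge with probability at least $p_cn^{4/7}/(2L)\ge cn^{-3/7}$. The probability that no step does so is at most $\exp(-cn^{1/7})$.

Such an edge completes a path of weight at most $\ep$ between $A_1$ and $A_2$. By \eqref{eq:good}, the total probability of failure is at most $Cm^{-1/12}+\exp(-cn^{1/7})$. This is less than $\ep$ if we choose first $m$ and then $n$ large.
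\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix $\ep>0$, take $m$ from Proposition \ref{prop:connect}, and fix $r\ge1$. Condition on the degrees and on the exploration that produces $\cH_n$, and let $W$ be the vertex set of $\cH_n$. By Lemma \ref{lem:local}, the total degree of $W$ is tight. So with probability tending to one there is no repeat, \eqref{eq:deg} holds, and $W$ has total degree at most $n^{1/3}$.

If $\Xi_n(r,m)<\infty$, take the $m$ vertices of generation $r$ in the $j$th tree that have the smallest passage times from its root. Let $A_j$ consist of one free stub from each. The proposition gives $T_n\le\Xi_n(r,m)+\ep$ with conditional probability at least $1-\ep$. Together with \eqref{eq:lower}, this shows that for every real $t$,
\begin{equation}\label{eq:sandwich}
\pr(\Xi>t)\le\liminf_{n\to\infty}\pr(T_n>t)\le\limsup_{n\to\infty}\pr(T_n>t)\le\pr\big(\Xi(r,m)>t-\ep\big)+\ep .
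\end{equation}

Letting $t\to\infty$ gives $\pr(\Xi=\infty)\le\pr(\Xi(r,m)=\infty)+\ep$. Now let $r\to\infty$, using Lemma \ref{lem:many}, and then let $\ep\to0$. This shows that $\Xi<\infty$ a.s., and hence $V<\infty$ a.s.

Finally, fix $t$. By Lemma \ref{lem:many}, $\Xi(r,m)\to\Xi$ a.s. As $r\to\infty$, the right side of \eqref{eq:sandwich} therefore has upper limit at most $\pr(\Xi\ge t-\ep)+\ep$, which tends to $\pr(\Xi\ge t)$ as $\ep\to0$. So $\pr(T_n>t)\to\pr(\Xi>t)$ whenever $\pr(\Xi=t)=0$.
\end{proof}

\end{document}
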